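\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\title[A short proof of the two-variable bound]{A short proof of the two-variable VC-density bound in VC-minimal theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Open Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Mon}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\begin{abstract}
 Guingona proved that, in a VC-minimal theory, a formula in two free variables has $O(|B|^2)$ types over a finite set $B$. We give a short, self-contained proof. The main step is a linear bound for finite covers of the home sort, proved by induction on the degree of the cover and a greedy choice of intervals.
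\end{abstract}

\maketitle

\section{Introduction}\label{Sec_Intro}

In an NIP theory, each formula has only polynomially many types over finite sets of parameters. VC-codensity measures the exponent, and in sufficiently tame theories one expects it to be at most the number of free variables. Aschenbrenner, Dolich, Haskell, Macpherson, and Starchenko \cite{adhms} confirmed this for weakly o-minimal theories, and Guingona and Laskowski \cite{gl} extended their result to fully VC-minimal theories. Basu and Patel \cite{bp} obtained the same bound for algebraically closed valued fields, using the topology of Berkovich spaces.

All of these theories are VC-minimal in the sense of Adler \cite{adl}: their definable sets in one variable are built from ``balls,'' any two of which are nested or disjoint. This suggests a common generalization, which to our knowledge is still unsettled.

\begin{ques}[see \cite{gl, g}]\label{Ques_Main}
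 Does every formula $\varphi(x;y)$ in a VC-minimal theory have VC-codensity at most $|x|$?
\end{ques}

The case $|x|=1$ is easy \cite[Proposition 2.8]{gl}. The case $|x|=2$ is the main theorem of \cite{g}, and we reprove it here.

\begin{thm}[Guingona]\label{Thm_Main}
 Let $T$ be VC-minimal and let $\varphi(x;y)$ be a formula with $|x| \le 2$. There is $K<\omega$ such that $|S_\varphi(B)| \le K|B|^2$ for every nonempty finite set $B$ of parameters.
\end{thm}

Exchanging the roles of $x$ and $y$ gives the VC-density statement, \cite[Theorem 1.4]{g}.

The only earlier proof we know in this generality is the one in \cite{g}, and we keep its starting point. Once the second variable is fixed, each parameter $b$ contributes boundedly many balls in the first variable, and a type is described by one of these balls. The second variable is then moved along an ordering in which balls are convex. The difficulty is that the balls contributed by $b$ need not be individually definable, so it is unclear how to follow one of them as the second variable moves. In \cite{g}, this is handled by recursively building sets of parameter tuples of lengths $1,2,4,\dots$, gluing the partial types over these tuples, and estimating how the construction changes from one type to the next.

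We replace that construction by Proposition \ref{Prop_Cover}, a linear bound for arbitrary finite covers. Its proof never follows an individual ball. It uses one parameter to cut the cover into two covers of smaller degree, and it chooses the parameter that does so for as long as possible. The argument in \cite{g} also relies on the canonical decomposition theorem of Flenner and Guingona \cite{fg}. In its place we use a finiteness statement with a short proof, Lemma \ref{Lem_Few}. No result beyond the compactness theorem is assumed.

\section{VC-Codensity and Balls}\label{Sec_Prelim}

\subsection{VC-codensity}

We work in a monster model $\Mon$ of a complete theory $T$. We assume that $\Mon$ is infinite, since otherwise the theorem is trivial. Write $\Mon_y$ for the set of tuples matching the variables $y$, and put $\theta^1 = \theta$ and $\theta^0 = \neg\theta$.

For finite $B \subseteq \Mon_y$, the \emph{$\varphi$-type} of a tuple $a$ over $B$ records the truth values of $\varphi(a;b)$ for $b \in B$, and $S_\varphi(B)$ is the set of all such types. As in \cite{g}, the formula $\varphi$ has \emph{VC-codensity at most $\ell$} if there is $K<\omega$ with $|S_\varphi(B)| \le K|B|^\ell$ for all nonempty finite $B$.

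\subsection{VC-minimality}

A family of sets is \emph{directed} if any two of its members are nested or disjoint. In such a family, the members containing a given point form a chain.

\begin{defn}[VC-minimality]
 The theory $T$ is \emph{VC-minimal} if there is a set $\Delta$ of formulas $\delta(x;z)$, with $|x|=1$ and $z$ depending on $\delta$, whose instances define a directed family that generates the boolean algebra of parameter-definable subsets of $\Mon$. A \emph{ball} is either a nonempty member of this family or $\Mon$ itself.
\end{defn}

From now on $T$ is VC-minimal. The \emph{sum} of a finite family of sets is the set of points lying in an odd number of its members.

\begin{lem}[Sums of balls]\label{Lem_Sum}
 For each formula $\psi(x;y)$ with $|x|=1$, there are $n \ge 1$ and a formula $\delta(x;z)$ with the following properties. The nonempty sets $\delta(\Mon;d)$ form a family $\cD$ of balls with $\Mon \in \cD$, and every set $\psi(\Mon;b)$ is the sum of at most $n$ members of $\cD$.
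\end{lem}

\begin{proof}
 By compactness, there are a finite $\Delta_0 \subseteq \Delta$ and $n \ge 1$ such that each $\psi(\Mon;b)$ is a boolean combination of fewer than $n$ instances of $\Delta_0$. Combine $\Delta_0$ and $x=x$ into one formula $\delta$, using equalities among extra parameters to select a case.

 If $\cF$ is a finite family of balls with $\Mon \in \cF$, then the sums of subfamilies of $\cF$ are closed under symmetric difference and complement. They are also closed under intersection, because intersection distributes over sums and two balls intersect in one of the two or in $\emptyset$. So every boolean combination of members of $\cF$ is the sum of a subfamily of $\cF$.
\end{proof}

The next observation is from \cite[Section 2]{gl}.

\begin{lem}[Convex ordering]\label{Lem_Order}
 If $\cF$ is a finite directed family of subsets of a set $X$, then $X$ has a linear order in which every member of $\cF$ is convex.
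\end{lem}

\begin{proof}
 Use induction on $|\cF|$, the empty family being trivial. If $H$ is maximal in $\cF$, then every other member lies in $H$ or in $X \setminus H$. Order these two sets by induction and put $H$ first.
\end{proof}

\subsection{Shortest expressions}

Let $\cD$ be a family of balls. A \emph{shortest expression} for a set $X$ is a finite subfamily of $\cD$ with sum $X$ and of least possible size. It need not be unique, since a ball may be a finite union of smaller balls. Flenner and Guingona \cite[Theorem 3.1]{fg} restore uniqueness by a finer minimization. For us it is enough that few balls occur.

\begin{lem}[Few balls occur]\label{Lem_Few}
 For each $n \ge 1$ there is $M<\omega$ such that, if $X$ is the sum of at most $n$ members of $\cD$, then at most $M$ balls occur in shortest expressions for $X$.
\end{lem}

\begin{proof}
 A \emph{packing} is a subfamily of $\cD$ consisting of a ball $H$, its \emph{top}, and finitely many proper subballs that partition $H$, its \emph{parts}. A packing has empty sum. Conversely, every finite $Q \subseteq \cD$ with empty sum is a disjoint union of packings. Indeed, if $H$ is maximal in $Q$, then each point of $H$ lies in another member of $Q$. So $H$ forms a packing with the maximal members of $Q$ properly inside it, and we may remove this packing and repeat.

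 Put $m=2n$ and fix a shortest expression $R$ for $X$. If $R'$ is another, then $R \mathbin{\triangle} R'$ has empty sum, so it is a disjoint union of packings of size at most $m$. None of them is contained in $R'$, since deleting it would shorten $R'$. Thus each ball of $R' \setminus R$ belongs to a packing of size at most $m$ that has a member in $R$. It remains to bound the number of packings of size at most $m$ to which a given ball $D$ belongs.

 Let $G$ be a part of such a packing, with top $H$. A ball $E$ with $G \subseteq E \subseteq H$ is a union of parts, because any other part that meets $E$ cannot contain $E$ and so lies inside it. These balls $E$ form a chain, so there are at most $m$ of them. It follows that
 \begin{itemize}
  \item $H$ is one of the $m$ smallest balls containing $D$, and
  \item for $a \in H$, the part containing $a$ is one of the $m$ largest balls $E$ with $a \in E \subseteq H$.
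 \end{itemize}
 So we can specify the packing by choosing $H$ and then repeatedly choosing the part that contains the first uncovered point of $H$, in some fixed well-ordering of $\Mon$. There are at most $m$ steps, each with at most $m$ options. Hence $D$ belongs to at most $m^m$ such packings, and $M = n + nm^{m+1}$ works.
\end{proof}

\section{Finite Covers}\label{Sec_Cover}

Fix a formula $\theta(t,u;y)$, where $t$ is a single variable and $u$ is any tuple. Given a formula $\rho(t,u;w)$ and $c \in \Mon_w$, we view the pairs satisfying $\rho(t,u;c)$ as a cover of the $t$-line. Its \emph{fiber} over $a \in \Mon$ is the set of $d$ with $\models \rho(a,d;c)$.

\begin{defn}[Degree]
 The formula $\rho$ has \emph{degree at most $k$} if, for all $a$ and $c$, at most $k$ distinct sets $\theta(a,d;\Mon_y)$ arise as $d$ ranges over the fiber over $a$. We write $S^{\rho,c}_\theta(B)$ for the set of $\theta$-types over $B$ of pairs satisfying $\rho(t,u;c)$.
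\end{defn}

\begin{prop}[Linear bound for covers]\label{Prop_Cover}
 If $\rho$ has degree at most $k<\omega$, then there is $K<\omega$ such that
 \[
  |S^{\rho,c}_\theta(B)| \le K|B|
 \]
 for all $c$ and all nonempty finite $B \subseteq \Mon_y$.
\end{prop}

\begin{proof}
 We use induction on $k$, for all $\rho$ at once. If $k=0$, every fiber is empty. Let $k \ge 1$ and, for $i<2$, define
 \begin{align*}
  \psi_i(t;w,y') &:= \exists u\, \bigl( \rho(t,u;w) \wedge \theta(t,u;y')^i \bigr), \\
  \rho_i(t,u;w,y') &:= \rho(t,u;w) \wedge \theta(t,u;y')^i \wedge \psi_{1-i}(t;w,y').
 \end{align*}
 A nonempty fiber of $\rho_i$ lies in a fiber of $\rho$ and, by the last conjunct, misses at least one of the sets $\theta(a,d;\Mon_y)$ arising there. So $\rho_0$ and $\rho_1$ have degree at most $k-1$. Let $K' \ge 1$ be a constant that works for both. By Lemma \ref{Lem_Sum}, choose $n$ so that every instance of $\psi_0$ or $\psi_1$ is the sum of at most $n$ balls. We show that $K = 2K'(4n+1)$ works.

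 \emph{Blocks.} Fix $c$ and $B$. Choose a finite set $A \subseteq \Mon$ of points with nonempty fibers such that every type in $S^{\rho,c}_\theta(B)$ is realized by a pair of the cover lying over $A$. For $b \in B$ and $a \in A$, let
 \[
  v_b(a) = \{ i<2 : \ \models \psi_i(a;c,b) \}.
 \]
 This is the nonempty set of truth values that $\theta(a,u;b)$ takes on the fiber over $a$. Say that $b$ \emph{splits} $a$ if $v_b(a)=\{0,1\}$.

 Each function $v_b$ is determined by membership in at most $2n$ balls. By Lemma \ref{Lem_Order}, we can order $A$ so that all of these balls, for all $b \in B$, meet $A$ in intervals. A \emph{block} of $b$ is a maximal interval of $A$ on which $v_b$ is constant. Each $b$ has at most $4n+1$ blocks.

 \emph{The greedy partition.} We cut $A$ into intervals from left to right. Let $a$ be the first point not yet used. The next interval $I$ starts at $a$ and stops at the last point of a block through $a$, chosen as follows.
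 \begin{enumerate}
  \item If some element of $B$ splits $a$, choose such an element $b^*$ whose block through $a$ ends latest, and use that block.
  \item Otherwise, use a block through $a$ that ends earliest.
 \end{enumerate}
 Let $B_I$ be the set of $b \in B$ having a block whose last point lies in $I$. Then $B_I \neq \emptyset$. Since each block ends in exactly one interval,
 \begin{equation}\label{Eq_Total}
  \sum_I |B_I| \le (4n+1)|B|.
 \end{equation}

 \emph{Counting types.} We claim that the pairs of the cover lying over $I$ realize at most $2K'|B_I|$ $\theta$-types over $B$. In case (2), every $v_b$ is constant on $I$ with a singleton as its value, so there is only one type.

 In case (1), consider $b \in B \setminus B_I$. The block of $b$ through $a$ extends beyond $I$, so $b$ does not split $a$, by the choice of $b^*$. Thus $v_b$ is constant on $I$ with a singleton as its value, and $\theta(t,u;b)$ has the same truth value on all pairs over $I$. The types of these pairs are therefore determined by their restrictions to $B_I$. Moreover, $b^*$ splits every point of $I$, so each of these pairs satisfies $\rho_0(t,u;c,b^*)$ or $\rho_1(t,u;c,b^*)$. By induction there are at most $2K'|B_I|$ restrictions, which proves the claim.

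 Summing over $I$ and using \eqref{Eq_Total} gives $|S^{\rho,c}_\theta(B)| \le K|B|$.
\end{proof}

\section{Formulas in Two Variables}\label{Sec_Main}

We now prove Theorem \ref{Thm_Main}. Adding a dummy variable if necessary, write the formula as $\varphi(s,t;y)$ with $|s|=|t|=1$.

\subsection{Setting up the cover}

Apply Lemma \ref{Lem_Sum} to $\varphi$, with $s$ as the object variable and $(t,y)$ as the parameters, to obtain $n$, $\delta(s;u)$, and $\cD$. Put
\[
 X_{a,b} = \varphi(\Mon,a;b) \quad \text{and} \quad D_d = \delta(\Mon;d).
\]
Let $\cE(a,b)$ consist of $\Mon$ and all balls that occur in shortest expressions for $X_{a,b}$ from $\cD$. By Lemma \ref{Lem_Few}, $|\cE(a,b)| \le M+1$, where $M$ depends only on $n$.

Shortest expressions consist of at most $n$ instances of $\delta$, so the following conditions are first-order:
\begin{itemize}
 \item $\rho(t,u;w)$: the set $D_u$ belongs to $\cE(t,w)$;
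 \item $\theta(t,u;y)$: in some shortest expression for $X_{t,y}$, an odd number of balls contain $D_u$.
\end{itemize}
Since $\theta$ depends on $u$ only through $D_u$, the formula $\rho$ has degree at most $M+1$. Let $K$ be given by Proposition \ref{Prop_Cover}.

\subsection{Counting the types}

Fix a nonempty finite $B \subseteq \Mon_y$ and a point $(e,a) \in \Mon^2$. The members of $\bigcup_{b \in B} \cE(a,b)$ that contain $e$ form a nonempty finite chain. Let $D_d$ be the smallest of them, and choose $c \in B$ with $D_d \in \cE(a,c)$, so that $\models \rho(a,d;c)$.

For every ball $E \in \bigcup_{b \in B} \cE(a,b)$, we have $e \in E$ if and only if $D_d \subseteq E$. Hence, for $b \in B$ and any shortest expression $R$ for $X_{a,b}$, the point $e$ lies in $X_{a,b}$ exactly when an odd number of members of $R$ contain $D_d$. That is,
\[
 \models \varphi(e,a;b) \leftrightarrow \theta(a,d;b) \qquad \text{for all } b \in B.
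\]
So every $\varphi$-type over $B$ has the same truth values as a member of $S^{\rho,c}_\theta(B)$ for some $c \in B$. Therefore
\[
 |S_\varphi(B)| \le \sum_{c \in B} |S^{\rho,c}_\theta(B)| \le K|B|^2,
\]
which proves Theorem \ref{Thm_Main}. \qed

\subsection{Concluding remarks}

The reduction in this section works for a tuple $t$ of any length $r$. Open Question \ref{Ques_Main} for $r+1$ variables would therefore follow from a version of Proposition \ref{Prop_Cover} with $|t|=r$ and the bound $K|B|^r$. Our greedy partition uses the convex ordering of a single variable, and we do not prove such a bound for $r \ge 2$.

\end{document}
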